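\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\renewcommand{\d}{\,{\rm d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Perfect memory of generalized Hermite processes]{Perfect memory and finite-interval representations of generalized Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which generalized Hermite processes with a product kernel, with or without a fractional filter, can be written as adapted multiple Wiener--It\^o integrals on a finite time interval. Only the fractional Brownian motions and the Hermite processes can. The main obstruction is that most of the other processes have perfect memory: the increments on an arbitrarily short interval determine the whole past. With a two-sided filter they also determine the future. This gives, for every $H\in(0,1)$, a perfectly predictable self-similar process in the second Wiener chaos with the covariance of the fractional Brownian motion. As a consequence, Hairer's theorem on convergence in total variation for fractional SDEs fails for these noises, even for a linear drift.
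\end{abstract}

\maketitle

\section{Introduction}

Self-similar processes with stationary increments are the scaling limits of partial sums of stationary time series. Those with finite variance all have, up to a constant, the covariance of a fractional Brownian motion (FBM), so their linear theory is that of the FBM. The classical non-Gaussian examples are the Hermite processes \cite{DM,Taq}, of which the Rosenblatt process is the one of order two.

A much larger family is obtained if the factors in the kernel of a Hermite process are given different exponents and if the result is passed through a fractional filter. These generalized Hermite processes were developed by Maejima and Tudor \cite{MT} and by Bai and Taqqu \cite{BT}. They arise as limits of polynomial forms with long memory and they cover every Hurst index $H\in(0,1)$.

All these processes are defined through a Wiener process that starts at time $-\infty$. For the FBM, the infinite past can be dispensed with: by the formula of Molchan and Golosov \cite{MG}, it has the law of an adapted integral with respect to a Wiener process that starts at time $0$. Such a \emph{finite-interval representation} also exists for the Rosenblatt process \cite{Tud} and for every Hermite process \cite{PT10}, and much of the stochastic calculus and statistics for these processes rests on it. As far as we know, it has remained open whether any other member of the generalized family has one. A closely related question is how much a short piece of the path tells about the past. For the FBM, local nondeterminism \cite{Pitt} shows that a past value can never be computed exactly. Forgetting of the past is also behind Hairer's theorem \cite{Hai} that solutions of dissipative SDEs with additive fractional noise converge in total variation on the path space.

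Quadratic variations of non-Gaussian processes of this kind are known to carry more information than a scale parameter. After centering and normalization, the quadratic variation of the Rosenblatt process converges to the process itself \cite{TV}. \v Coupek, K\v r\'i\v z, and Maslowski \cite{CKM} used this fact to separate Rosenblatt noise from a drift. Rosenblatt limits were also found for Hermite processes \cite{CTV}, for their sums \cite{CRTT}, and recently for filtered generalized Hermite processes \cite{Ass}.

In this paper, we answer the question on representations for all product kernels and we show that the answer is tied to an extreme form of memory. The process $X$ that we study, defined in \eqref{eq:X} below, depends on
\begin{itemize}
\item an order $q\ge1$ and exponents $0<a_1\le\dots\le a_q$ whose sum is less than $1/2$,
\item a filter exponent $\beta$, where $\beta=0$ means that there is no filter.
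\end{itemize}
We prove that $X$ has a finite-interval representation if and only if it is an FBM ($q=1$) or a Hermite process ($\beta=0$ and $a_1=a_q$). Moreover, if $q\geq2$ and $\beta\ne0$, or if $q$ is odd and $a_1<a_q$, then the increments of $X$ on any interval determine all earlier increments.

The reason is that, on a given interval, the past enters a filtered process as an analytic drift. In the Gaussian case this drift is hidden by the Cameron--Martin theorem. For $q\ge2$ it can be computed, and it determines the past because fractional integrals are antilocal. Antilocality goes back to M.~Riesz \cite{Rie} and it is the basic tool in the fractional Calder\'on problem \cite{GSU}. That non-linear prediction of a non-Gaussian linear sequence can be exact has long been known for discrete noise; see \cite{Ros}.

Section \ref{sec:pre} contains the definitions and an expansion of the covariation of two generalized Hermite processes. In section \ref{sec:filter}, we prove perfect memory of the filtered processes (Theorem \ref{thm:filter}), and in section \ref{sec:nofilter} we treat those without a filter (Theorem \ref{thm:odd}). In subsection \ref{subsec:rep}, we classify the processes with a finite-interval representation (Theorem \ref{thm:rep}); even orders need an additional spectral argument there. Finally, in subsection \ref{subsec:sde}, we show that an SDE driven by a process with perfect memory never forgets its initial condition (Theorem \ref{thm:sde}).

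\section{Preliminaries}\label{sec:pre}

Let $W$ be a two-sided Wiener process and let $I_n$ denote the multiple Wiener--It\^o integral of order $n$. All $\sigma$-algebras are completed. We use the product formula and the equivalence of all $L^p(\Omega)$-norms, $1\le p<\infty$, on a finite sum of Wiener chaoses; see \cite{Jan,NP}. For $a,b\in(0,1/2)$, set $k_a(u):=u_+^{-1/2-a}$ and note that
\begin{equation}\label{eq:r}
r_{a,b}(u-v):=\int_\R k_a(u-y)k_b(v-y)\d y=c^\pm_{a,b}\,|u-v|^{-a-b},\qquad \pm(u-v)>0,
\end{equation}
where the constants $c_{a,b}^\pm$ are values of the Beta function and thus positive.

A \emph{multi-index} is an unordered list $\ba=(a_1,\dots,a_q)$ of numbers in $(0,1/2)$, and $|\ba|:=a_1+\dots+a_q$. If $|\ba|<1/2$, we define
\[
Z^\ba(\varphi):=I_q\Big(\int_\R\varphi(u)\prod_{i=1}^qk_{a_i}(u-y_i)\d u\Big).
\]
By \eqref{eq:r} and the Hardy--Littlewood--Sobolev inequality,
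\begin{equation}\label{eq:var}
\E Z^\ba(\varphi)^2=c\iint\frac{\varphi(u)\varphi(v)}{|u-v|^{2|\ba|}}\d u\d v=c'\int|\hat\varphi(\omega)|^2|\omega|^{2|\ba|-1}\d\omega\le C\|\varphi\|_{L^p}^2,\qquad p:=\frac1{1-|\ba|},
\end{equation}
so that $Z^\ba(\varphi)$ is defined for every $\varphi\in L^p(\R)$. For an interval $I$, we write $Z^\ba(I):=Z^\ba(\mathbf 1_I)$ and $Z^\emptyset(I):=|I|$.

Now fix $\ba$ with $a_1\le\dots\le a_q$ and $|\ba|<1/2$, and fix $\beta\in(|\ba|-1,|\ba|)$. The \emph{generalized Hermite process} is
\begin{equation}\label{eq:X}
X_t:=Z^\ba(\ell_t),\qquad \ell_t(u):=w(t-u)-w(-u),\qquad t\in\R,
\end{equation}
where $w(x)=x^\beta\mathbf 1_{x>0}$. If $\beta\neq0$, we also allow $w(x)=|x|^\beta$. We call the first filter \emph{causal} and the second \emph{two-sided}. The bounds on $\beta$ say precisely that $\ell_t\in L^p(\R)$. The process $X$ is self-similar with index $H=1-|\ba|+\beta\in(0,1)$, it has stationary increments, and we take its continuous version. For $q=1$ it is a multiple of an FBM. For $\beta=0$ we have $X_t=Z^\ba([0,t])$, which is a multiple of a Hermite process if $a_1=a_q$.

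For an open interval $J$, let $\cG_J$ be the $\sigma$-algebra generated by the increments $X_t-X_s$, $s,t\in J$. Let $\cP_n(J)$ be the closure in $L^2(\Omega)$ of the polynomials of degree at most $n$ in these increments. Its elements are $\cG_J$-measurable and, by the equivalence of norms,
\[
\cP_m(J)\cdot\cP_n(J)\subset\cP_{m+n}(J).
\]

Let $\ba,\bb$ be non-empty multi-indices with $|\ba|,|\bb|<1/2$. A \emph{matching} $M$ is a possibly empty set of disjoint pairs, each made of one entry of $\ba$ and one entry of $\bb$. We denote by $\bc_M$ the multi-index of all unmatched entries and we set
\[
\rho_M:=\prod_{(a_i,b_j)\in M}r_{a_i,b_j},\qquad \kappa_M:=\int_0^1\!\!\int_0^1\rho_M(u-v)\d u\d v\in(0,\infty).
\]
For $\lambda<1/2$, the \emph{component of degree $\lambda$} of the pair $\ba,\bb$ is
\[
Y^{\ba,\bb}_\lambda(I):=\sum_{M:\,|\bc_M|=\lambda}\kappa_MZ^{\bc_M}(I).
\]
Only finitely many components are non-zero. The leading terms of the next expansion are of the kind found in \cite{TV,CTV,CRTT,Ass}. We need the later terms as well.

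\begin{Theorem}\label{thm:exp}
Divide a compact interval $I$ into intervals $I_1,\dots,I_N$ of equal length $\delta$. Then, as $N\to\infty$,
\[
\delta^{|\ba|+|\bb|-1}\sum_{k=1}^NZ^\ba(I_k)Z^\bb(I_k)=\sum_{\lambda<1/2}\delta^\lambda\,Y_\lambda^{\ba,\bb}(I)+O_{L^2(\Omega)}\big(\sqrt{\delta\log N}\big).
\]
\end{Theorem}

\begin{proof}
By the product formula, $Z^\ba(I')Z^\bb(I')=\sum_MT_M(I')$ for every bounded interval $I'$. Here $T_M(I')$ is the multiple integral of the kernel
\[
\int_{I'}\int_{I'}\rho_M(u-v)\bigotimes_{a_i\text{ unmatched}}k_{a_i}(u-\cdot)\otimes\bigotimes_{b_j\text{ unmatched}}k_{b_j}(v-\cdot)\d u\d v,
\]
which is square integrable as a contraction of square integrable kernels. Fix $M$, write $\bc_M=\bc=(c_1,\dots,c_n)$, and set
\[
R_k:=\begin{cases}T_M([k,k+1])-\kappa_MZ^\bc([k,k+1]),&|\bc|<1/2,\\ T_M([k,k+1]),&|\bc|\ge1/2.\end{cases}
\]
By the scaling and shift invariance of $W$, the contribution of $M$ to the remainder has the law of $\delta\sum_{k=1}^NR_k$. The sequence $(R_k)$ is stationary in $L^2(\Omega)$, so it suffices to show that $\E R_0R_k=O(1/k)$.

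If $n=0$, then $R_k=0$. Otherwise $R_k$ is the multiple integral of $\int\bigotimes_ik_{c_i}(k+u_i-\cdot)\,\nu({\rm d}u)$ for a finite signed measure $\nu$ on $[0,1]^n$, whose total mass is zero if $|\bc|<1/2$. Hence, for $k\geq2$,
\[
\E R_0R_k=\sum_{\pi\in S_n}\iint\prod_{i=1}^nr_{c_i,c_{\pi(i)}}\big(k+u_i-v_{\pi(i)}\big)\,\nu({\rm d}u)\,\nu({\rm d}v).
\]
By \eqref{eq:r}, the product equals $C_\pi k^{-2|\bc|}(1+O(1/k))$ uniformly in $u,v$. The covariance is therefore $O(k^{-2|\bc|})$ if $|\bc|\ge1/2$ and $O(k^{-2|\bc|-1})$ if $|\bc|<1/2$.
\end{proof}

The components can be read off one by one, and a regular drift does not affect the first few of them. Call a process $D$ a \emph{regular drift} if $t\mapsto D_t$ is a Lipschitz map into $L^4(\Omega)$. No independence between $D$ and $W$ is required.

\begin{Lemma}\label{lem:extract}
Let $D,D'$ be regular drifts and suppose that, for every subinterval $I'$ of $I$,
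\[
Z^\ba(I')+\int_{I'}D_t\d t\in\cP_m(J)\qquad\text{and}\qquad Z^\bb(I')+\int_{I'}D'_t\d t\in\cP_n(J).
\]
Then $Y_\lambda^{\ba,\bb}(I)\in\cP_{m+n}(J)$ for every $\lambda<\min\{1/2,|\ba|+|\bb|\}$. If $D=D'=0$, this holds for every $\lambda<1/2$.
\end{Lemma}

\begin{proof}
Put $d_k:=\int_{I_k}D_t\d t$ and define $d_k'$ likewise. Then $\|d_k\|_{L^4}\le C\delta$ and $\|d_{k+1}-d_k\|_{L^4}\le C\delta^2$, while the partial sums of the variables $Z^\bb(I_k)$ are bounded in $L^4(\Omega)$. Summation by parts gives $\sum_kd_kZ^\bb(I_k)=O_{L^2(\Omega)}(\delta)$. The same bound holds for $\sum_kd_k'Z^\ba(I_k)$ and for $\sum_kd_kd_k'$. Thus the variable
\[
\delta^{|\ba|+|\bb|-1}\sum_k\big(Z^\ba(I_k)+d_k\big)\big(Z^\bb(I_k)+d_k'\big)\in\cP_{m+n}(J)
\]
has the expansion of Theorem \ref{thm:exp}, with an additional error $O_{L^2(\Omega)}(\delta^{|\ba|+|\bb|})$ that is absent if $D=D'=0$. Let $\Pi$ be the orthogonal projection onto $\cP_{m+n}(J)^\perp$. Suppose that $\Pi Y_\lambda^{\ba,\bb}(I)\ne0$ for some $\lambda$ in the stated range and take the smallest such $\lambda$. Applying $\Pi$ to the expansion, dividing by $\delta^\lambda$, and letting $N\to\infty$ yields a contradiction.
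\end{proof}

\section{Filtered processes}\label{sec:filter}

In this section, $\beta\ne0$ and $J$ is a bounded open interval. We first show that the unfiltered noise $Z^\ba$ on $J$ can be computed from $X$ on $J$. The filter can be inverted locally only up to a drift, and this drift is then removed by covariations. For the Rosenblatt process, the removal of a drift by the quadratic variation is due to \cite{CKM}.

\begin{Proposition}\label{prop:unfilter}
If $q\ge2$, then $Z^\ba(I)\in\cP_3(J)$ for every compact interval $I\subset J$.
\end{Proposition}

\begin{proof}
\emph{Step 1: local inversion.} By \eqref{eq:var}, the map $\hat\varphi\mapsto Z^\ba(\varphi)$ extends to a bounded linear map $\mathcal Z$, with values in the $q$-th chaos, on the space $\mathfrak H$ of functions $f\in L^2(|\omega|^{2|\ba|-1}{\rm d}\omega)$ that satisfy $f(-\omega)=\overline{f(\omega)}$. For $\psi\in C_c^\infty(J)$ we have
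\begin{equation}\label{eq:mult}
\cP_1(J)\ni-\int X_t\,\psi'(t)\d t=Z^\ba\Big(-\int w(t-\cdot)\psi'(t)\d t\Big)=\mathcal Z(m\hat\psi),
\end{equation}
where $m(\omega)=c_\pm|\omega|^{-\beta}$ for $\pm\omega>0$. The constants $c_\pm$ are non-zero because, away from the origin, the Fourier transforms of $x_+^\beta$ and $|x|^\beta$ are $\Gamma(1+\beta)(i\omega)^{-1-\beta}$ and $-2\Gamma(1+\beta)\sin(\pi\beta/2)|\omega|^{-1-\beta}$, respectively.

Let $\chi$ be a smooth even function that vanishes near $0$ and equals $1$ outside a compact set. The $n$-th derivative of $\chi/m$ is $O((1+|\omega|)^{\beta-n})$. Its inverse Fourier transform therefore agrees with a Schwartz function outside any neighbourhood of $0$. Multiplying this transform by a real bump function equal to $1$ near $0$, we obtain a real distribution $\theta$ with arbitrarily small support around $0$ such that $\hat\theta-\chi/m$ is a Schwartz function. Put $g:=m\hat\theta-1$. This function decays faster than any power at infinity and it is $O(1+|\omega|^{-\beta})$ near $0$. Since $\beta<|\ba|$, both $g$ and $i\omega g$ belong to $\mathfrak H$. Hence
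\[
D_t:=\mathcal Z\big(g(\omega){\rm e}^{-i\omega t}\big)
\]
is a regular drift. If the support of $\theta$ is small enough, then $\psi=\theta*\varphi$ belongs to $C_c^\infty(J)$ for every $\varphi\in C_c^\infty(I)$, and \eqref{eq:mult} gives $Z^\ba(\varphi)+\int\varphi(t)D_t\d t\in\cP_1(J)$. By approximation in $L^p(\R)$,
\begin{equation}\label{eq:drift}
Z^\ba(I')+\int_{I'}D_t\d t\in\cP_1(J)\qquad\text{for every interval }I'\subset I.
\end{equation}

\emph{Step 2: the pair $\ba,\ba$.} In every matching, the same number of entries remains unmatched on both sides. Thus $|\bc_M|=2a_1$ holds only if $\bc_M=(a_1,a_1)$, and this case does occur. Since $q\ge2$, we have $2a_1\le|\ba|<\min\{1/2,2|\ba|\}$. Lemma \ref{lem:extract} and \eqref{eq:drift} now give
\begin{equation}\label{eq:A}
Z^{(a_1,a_1)}(I')\in\cP_2(J)\qquad\text{for every interval }I'\subset I.
\end{equation}

\emph{Step 3: the pair $\ba,(a_1,a_1)$.} According to whether $M$ has zero, one, or two pairs, $|\bc_M|$ equals
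\[
|\ba|+2a_1,\qquad|\ba|+a_1-a_j,\qquad\text{or}\qquad|\ba|-a_i-a_j.
\]
It equals $|\ba|$ only in the second case with $a_j=a_1$, and then $\bc_M=\ba$. The component of degree $|\ba|$ is therefore a positive multiple of $Z^\ba(I)$. By \eqref{eq:drift}, \eqref{eq:A}, and Lemma \ref{lem:extract}, it belongs to $\cP_3(J)$.
\end{proof}

We now know both the input and the output of the filter on $J$. The following form of Riesz's antilocality shows that this is enough. It is valid for every $q\ge1$.

\begin{Lemma}\label{lem:anti}
Let $\mathcal V$ be the closed linear span of the variables $Z^\ba(I)$, $I\subset J$, and $X_t-X_s$, $s,t\in J$. If the filter is causal, then $\mathcal V$ contains $Z^\ba(\varphi)$ for every $\varphi\in L^p(\R)$ that vanishes on $(\sup J,\infty)$. If it is two-sided, then $\mathcal V$ contains $Z^\ba(\varphi)$ for every $\varphi\in L^p(\R)$.
\end{Lemma}

\begin{proof}
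Let $F\in L^2(\Omega)$ be orthogonal to $\mathcal V$. By \eqref{eq:var}, there is $g\in L^{1/|\ba|}(\R)$ such that $\E[FZ^\ba(\varphi)]=\int g\varphi$ for all $\varphi\in L^p(\R)$. Orthogonality means that $g=0$ almost everywhere on $J$ and that $t\mapsto\int_{J^c}g\,\ell_t$ is constant on $J$.

Fix $t_0\in J$. Since $(\beta-1)p<-1$, we may differentiate under the integral sign any number of times at $t_0$. None of the factors $\beta,\beta-1,\beta-2,\dots$ vanishes, and so
\[
\int_{J^c}(t_0-u)^{-n}\,\mu({\rm d}u)=0,\quad n=0,1,2,\dots,\qquad\text{where}\quad\mu({\rm d}u):=g(u)\frac{w(t_0-u)}{t_0-u}\d u.
\]
The signed measure $\mu$ is finite on $J^c$, and the map $u\mapsto1/(t_0-u)$ is injective and bounded there. The image of $\mu$ under this map has bounded support and zero moments, so $\mu=0$. Thus $g=0$ almost everywhere on $(-\infty,\sup J)$ in the causal case and on $\R$ in the two-sided case. Consequently, $F$ is orthogonal to the variables in the statement.
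\end{proof}

Proposition \ref{prop:unfilter} says that $\mathcal V\subset\cP_3(J)$. Taking $\varphi=\ell_t-\ell_s$ in Lemma \ref{lem:anti}, we arrive at the first main result.

\begin{Theorem}\label{thm:filter}
Let $q\ge2$ and $\beta\neq0$, and let $J$ be any non-empty bounded open interval.
\begin{enumerate}
\item If the filter is causal, then $X_t-X_s\in\cP_3(J)$ for all $s,t\le\sup J$. In particular, $\cG_J=\cG_{(-\infty,\sup J)}$.
\item If the filter is two-sided, then $X_t-X_s\in\cP_3(J)$ for all $s,t\in\R$. In particular, $\cG_J=\cG_\R$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
\textbf{(Linear and non-linear prediction)} Given $H\in(0,1)$, one can always choose $q=2$ and $\ba$ so that $\beta=H-1+|\ba|\neq0$. The best linear predictor of $X$ then has the same error as for the FBM, which is positive outside the closure of $J$, whereas limits of cubic predictors are exact. For $H=1/2$ and the two-sided filter, we obtain a continuous self-similar process with stationary uncorrelated increments whose entire path is a function of its germ at one point. The increments are nevertheless mixing, since they are a factor of the shift of the white noise.
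\end{Remark}

\section{Processes without a filter}\label{sec:nofilter}

In this section, $\beta=0$ and $a_1<a_q$. We write $a:=a_1$, we let $a'$ be the smallest exponent larger than $a$, and we denote by $a^{[n]}$ the multi-index made of $n$ copies of $a$. The filter is now hidden inside the kernel, because $Z^{(a)}$ is a filtered version of $Z^{(a')}$.

\begin{Lemma}\label{lem:two}
For every bounded open interval $J$, the closed linear span of the variables $Z^{(a)}(I)$ and $Z^{(a')}(I)$, $I\subset J$, is $\{I_1(f):f\in L^2(-\infty,\sup J)\}$.
\end{Lemma}

\begin{proof}
Let $\ell_t$ be the causal filter with exponent $a'-a\in(0,a')$. A Beta integral shows that $Z^{(a)}([s,t])$ is a fixed positive multiple of $Z^{(a')}(\ell_t-\ell_s)$. By Lemma \ref{lem:anti} for the multi-index $(a')$, the span contains all increments of the FBM $Z^{(a')}$ up to time $\sup J$. These span the same space as the increments of $W$ up to that time, by the invertibility of the moving average representation of the FBM \cite{PT02}. The opposite inclusion is clear.
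\end{proof}

Call a multi-index $\bc$ \emph{observable} if there is $n$ such that $Z^\bc(I)\in\cP_n(J)$ for all bounded open intervals $J$ and all intervals $I\subset J$. The multi-index $\ba$ is observable by definition.

\begin{Proposition}\label{prop:obs}
The multi-index $(a,a')$ is observable. If $q$ is odd, then so are $(a)$ and $(a')$.
\end{Proposition}

\begin{proof}
We apply Lemma \ref{lem:extract} repeatedly, with $D=D'=0$. As in Step 2 above, $a^{[2]}$ is observable. If $a^{[m]}$ and $a^{[n]}$ are observable and $(m+n)a<1/2$, then so is $a^{[m+n]}$, because only the empty matching contributes to the component of degree $(m+n)a$. Hence $a^{[n]}$ is observable for every even $n$ with $na<1/2$.

Consider the component of degree $a+a'\le|\ba|$ of the pair $\ba,\ba$. Every $\bc_M$ that contributes to it has an even number of entries, so it is either $(a,a')$ or $a^{[n]}$ with $n$ even. The first case occurs and the terms of the second kind are observable. This proves the first claim.

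Let $q$ be odd and consider the pair $\ba,a^{[q-1]}$. Any single entry of $\ba$ can be left as the only unmatched one. The component of degree $a$ is thus a positive multiple of $Z^{(a)}(I)$, so $(a)$ is observable, and with it every $a^{[n]}$ with $na<1/2$. The component of degree $a'$ is a positive multiple of $Z^{(a')}(I)$, possibly plus a multiple of some $Z^{a^{[n]}}(I)$. Hence $(a')$ is observable.
\end{proof}

\begin{Theorem}\label{thm:odd}
Let $\beta=0$, let $q$ be odd, and let $a_1<a_q$. Then there is $n$ such that, for every non-empty bounded open interval $J$, we have $X_t-X_s\in\cP_n(J)$ for all $s,t\le\sup J$. Moreover,
\[
\cG_J=\sigma(W_t-W_s:s,t\le\sup J).
\]
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:obs} and Lemma \ref{lem:two}, there is $m$ such that $I_1(f)\in\cP_m(J)$ for all $f\in L^2(-\infty,\sup J)$. Every increment of $X$ up to time $\sup J$ is an $L^2(\Omega)$-limit of polynomials of degree $q$ in these variables. Both claims follow, with $n=qm$.
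\end{proof}

\section{Representations and SDEs}\label{sec:cons}

\subsection{Representing the process on a finite interval}\label{subsec:rep}

Let $W'$ be a Wiener process on $[0,1]$ with multiple integrals $I_n'$ and natural filtration $(\mathcal F'_t)$. We say that $X$ has a \emph{finite-interval representation} if $(X_t)_{t\in[0,1]}$ has the same finite-dimensional distributions as a process
\begin{equation}\label{eq:rep}
X'_t=\sum_{n=1}^{n_0}I_n'(L_t^n),\qquad L_t^n\in L^2([0,t]^n).
\end{equation}
The representations in \cite{MG,Tud,PT10} are of this form with a single term. The essential requirement is that $X'$ be adapted.

For even orders, we shall use the fact that the joint law of two double integrals remembers the null space of the first kernel. We identify symmetric kernels with self-adjoint Hilbert--Schmidt operators and we write $P_K$ for the orthogonal projection onto $\ker K$.

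\begin{Lemma}\label{lem:spec}
\begin{enumerate}
\item If a variable in a finite sum of Wiener chaoses has the law of a double integral, then it is a double integral.
\item The joint law of $I_2(K)$ and $I_2(L)$ determines $\|P_KLP_K\|_{\rm HS}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A variable $F$ whose highest non-zero chaos component has order $n$ satisfies $\mathbb P(|F|>x)\ge\exp(-Cx^{2/n})$ for large $x$; see \cite[Theorem 6.12]{Jan}. Double integrals are centered and have exponential tails, so $F=I_1(f)+I_2(K)$. Let $\lambda_j$ be the non-zero eigenvalues of $K$ and let $f_j$ be the corresponding coordinates of $f$. For small $z$,
\[
\log\E{\rm e}^{zF}=-\sum_j\Big(\tfrac12\log(1-2z\lambda_j)+z\lambda_j\Big)+\frac{z^2}2\Big(\sum_j\frac{f_j^2}{1-2z\lambda_j}+\|P_Kf\|^2\Big).
\]
The derivative of this function extends meromorphically to $\mathbb C$, and it has a double pole at $1/(2\lambda_j)$ if $f_j\neq0$. For a double integral all poles are simple, so $f_j=0$ for all $j$. The poles and their residues then show that $K$ has the same non-zero eigenvalues, with multiplicities, as the kernel of the given double integral. Comparing variances, we get $P_Kf=0$.

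(2) For $n\ge2$, the $n$-th cumulant of $I_2(K+\varepsilon L)$ is $2^{n-1}(n-1)!\tr(K+\varepsilon L)^n$; see \cite[section 2.7]{NP}. The coefficient of $\varepsilon^2$ in this trace is $\frac n2\sum_{i+j=n-2}\tr(K^iLK^jL)$. The joint law therefore determines
\[
\tr\big[(1-zK)^{-1}L(1-zK)^{-1}L\big]
\]
for small $z$, and hence for all non-real $z$ by analytic continuation. As $z\to\infty$ along the imaginary axis, the contractions $(1-zK)^{-1}$ converge strongly to $P_K$. Thus $(1-zK)^{-1}L\to P_KL$ in the Hilbert--Schmidt norm, and the trace tends to $\tr(P_KLP_KL)=\|P_KLP_K\|^2_{\rm HS}$.
\end{proof}

\begin{Theorem}\label{thm:rep}
The process $X$ has a finite-interval representation if and only if either $q=1$, or $\beta=0$ and $a_1=a_q$. In the cases covered by Theorems \ref{thm:filter} and \ref{thm:odd}, no process adapted to $(\mathcal F_t')$ has the finite-dimensional distributions of $(X_t)_{t\in[0,1]}$.
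\end{Theorem}

\begin{proof}
The representations of the FBMs and of the Hermite processes are those of \cite{MG} and \cite{PT10}. For the converse, let $X'$ be any adapted process with the finite-dimensional distributions of $(X_t)_{t\in[0,1]}$. Replacing $X$ by $X'$ in polynomials of the increments defines an isometry $F\mapsto F'$ on each space $\cP_n((0,1))$. It preserves joint laws and it maps $\cP_n((0,\varepsilon))$ into the $\mathcal F'_\varepsilon$-measurable variables.

In the cases of Theorems \ref{thm:filter} and \ref{thm:odd}, the non-constant variable $F=X_{-1}$ belongs to $\cP_n((0,\varepsilon))$ for every $\varepsilon\in(0,1)$. Then $F'$ is measurable with respect to $\bigcap_{\varepsilon>0}\mathcal F'_\varepsilon$, which contradicts Blumenthal's zero-one law.

It remains to exclude \eqref{eq:rep} when $\beta=0$, $q$ is even, and $a_1<a_q$. With $a,a'$ as in section \ref{sec:nofilter}, write $Z^{(a,a')}([0,\varepsilon])=I_2(K_\varepsilon)$, where
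\[
K_\varepsilon(y,y')=\frac12\int_0^\varepsilon\big[k_a(u-y)k_{a'}(u-y')+k_{a'}(u-y)k_a(u-y')\big]\d u.
\]
By Proposition \ref{prop:obs}, this variable belongs to $\cP_n((0,\varepsilon))$. If $X'$ has the form \eqref{eq:rep}, then its image under the isometry lies in the sum of the chaoses of order at most $nn_0$. By Lemma \ref{lem:spec}(1), the image equals $I_2'(K'_\varepsilon)$ for a symmetric kernel $K'_\varepsilon$, which vanishes outside $[0,\varepsilon]^2$ by adaptedness. Put $L:=K_1$ and $L':=K_1'$. The null space of $K_\varepsilon'$ contains $L^2(\varepsilon,1)$, so Lemma \ref{lem:spec}(2) gives
\begin{equation}\label{eq:lower}
\|P_{K_\varepsilon}LP_{K_\varepsilon}\|_{\rm HS}=\|P_{K'_\varepsilon}L'P_{K'_\varepsilon}\|_{\rm HS}\ge\|L'\|_{L^2((\varepsilon,1)^2)}\xrightarrow[\varepsilon\to0]{}\|L'\|_{\rm HS}=\|L\|_{\rm HS}.
\end{equation}

On the other hand, let $f\in\ker K_\varepsilon$. The functions $g:=k_a*f$ and $\tilde g:=k_{a'}*f$ are locally integrable by the Hardy--Littlewood--Sobolev inequality. Evaluating $K_\varepsilon f$ at $y=-x$, we obtain
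\[
\int_0^\varepsilon(x+u)^{-1/2-a}\,\tilde g(u)\d u+\int_0^\varepsilon(x+u)^{-1/2-a'}g(u)\d u=0,\qquad x>0.
\]
For $x>\varepsilon$, the two integrals are convergent series in the powers $x^{-1/2-a-j}$ and $x^{-1/2-a'-j}$, $j\ge0$. Their coefficients are non-zero multiples of the moments of $\tilde g$ and $g$ on $[0,\varepsilon]$. All these powers are distinct because $0<a'-a<1$. Hence all the moments vanish, and $g=\tilde g=0$ almost everywhere on $(0,\varepsilon)$. This means that $I_1(f)$ is orthogonal to $Z^{(a)}(I)$ and $Z^{(a')}(I)$ for all $I\subset(0,\varepsilon)$, and Lemma \ref{lem:two} shows that $f=0$ on $(-\infty,\varepsilon)$.

We have proved that $\ker K_\varepsilon\subset L^2(0,\infty)$. Since $L$ is strictly positive on $(-\infty,1)^2$, it follows that
\[
\|P_{K_\varepsilon}LP_{K_\varepsilon}\|_{\rm HS}\le\|L\|_{L^2((0,\infty)^2)}<\|L\|_{\rm HS}
\]
for every $\varepsilon$. This contradicts \eqref{eq:lower}.
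\end{proof}

\subsection{Recovering the initial condition}\label{subsec:sde}

Consider the equation
\begin{equation}\label{eq:sde}
U^x_t=x+\int_0^tb(U^x_s)\d s+\sigma\mathbf X_t,\qquad t\ge0,
\end{equation}
in $\R^d$. Here $\sigma$ is an invertible matrix, the components of $\mathbf X$ are independent copies of $X$, and $b$ is locally Lipschitz and such that solutions do not explode. Hairer \cite{Hai} proved that if $X$ is an FBM and $b$ is dissipative and sufficiently regular, then the law of $(U^x_{t+s})_{s\ge0}$ converges in total variation, as $t\to\infty$, to a limit that does not depend on $x$. The opposite happens for noises with perfect memory.

\begin{Theorem}\label{thm:sde}
Let $X$ be as in Theorem \ref{thm:filter} or Theorem \ref{thm:odd}. For all $0\le t_1<t_2$, there is a Borel map $\Psi:C([t_1,t_2];\R^d)\to\R^d$ such that
\[
\Psi\big(U^x|_{[t_1,t_2]}\big)=x\quad\text{almost surely, for every }x\in\R^d.
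\]
In particular, the laws of solutions with different initial conditions are mutually singular on every time window.
\end{Theorem}

\begin{proof}
For $t\in[t_1,t_2]$, equation \eqref{eq:sde} gives
\[
\mathbf X_t-\mathbf X_{t_1}=\sigma^{-1}\Big(U^x_t-U^x_{t_1}-\int_{t_1}^tb(U_s^x)\d s\Big),
\]
and this formula does not involve $x$ explicitly. By Theorem \ref{thm:filter} or Theorem \ref{thm:odd}, the path $\mathbf X|_{[0,t_1]}$ is almost surely a fixed Borel function of these increments. Given this path and the value $U^x_{t_1}$, equation \eqref{eq:sde} has at most one solution backwards in time, because $b$ is locally Lipschitz. That solution depends continuously on the data on the open set where it reaches time $0$. We let $\Psi$ be its value at time $0$, and we put $\Psi=0$ off this set.
\end{proof}

\begin{Remark}
The theorem applies to $b(x)=-x$, which satisfies all the assumptions in \cite{Hai} and for which $|U^x_t-U^y_t|={\rm e}^{-t}|x-y|$. For every $H\in(0,1)$, Hairer's conclusion thus fails for a self-similar noise with the covariance of the FBM and with moments of all orders.
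\end{Remark}

\begin{Remark}
Theorem \ref{thm:rep} covers all product kernels, but we have not proved perfect memory when $\beta=0$, $q$ is even, and $a_1<a_q$. In this case, covariations yield only integrals of even order, such as $Z^{(a,a')}$, and Lemma \ref{lem:two} cannot be applied to the observed path. We do not know whether the germ of such a process determines its past. The homogeneous kernels of \cite{BT} that are not products are not treated here.
\end{Remark}

\end{document}
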